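\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\g}{{\sf g}}
\newcommand{\h}{{\sf h}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{{\rm RCA}_{0}}
\newcommand{\ACA}{{\rm ACA}_{0}}
\newcommand{\ATR}{{\rm ATR}_{0}}
\newcommand{\WO}{{\rm WO}}
\newcommand{\WOP}{{\rm WOP}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\TJ}{{\rm TJ}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\Int}{{\textstyle\int}}

\title{Derivatives of arbitrary normal dilators and $\omega$-models}
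\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in $\ACA$ that, for every normal predilator $\g$, the derivative $\g'$ preserves
well-foundedness iff every set lies in a countable coded $\omega$-model in which $\g$ does.
Arai proved this for explicitly given term structures whose derivative is closed under exponentiation.
The general statement is equivalent to $\ACA$ over $\RCA$, and we determine the dilators for which
it holds on a cone of $\omega$-models of $\RCA$.
\end{abstract}

\section{Well-ordering principles}

An operation $\g$ on linear orderings gives rise to the $\Pi^1_2$-statement $\WOP(\g)$ that it preserves
well-foundedness. This note determines how much strength is gained in passing from $\g$ to its derivative,
with no assumption on the rate of growth of $\g$.

\begin{definition}{\rm
The field of a linear ordering is a subset of $\N$. We write $X\res x$ for $\{y\in X:y<_X x\}$.
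Products are ordered lexicographically, the first coordinate being dominant.
$\WO(X)$ says that $X$ is a linear ordering with no infinite descending sequence, and
\[
\WOP(\g):\Leftrightarrow\forall X\,(\WO(X)\to\WO(\g(X))).
\]
A set $Q$ is a \emph{countable coded $\omega$-model} of $\RCA$ if the family $\{(Q)_n:n\in\N\}$ is closed under
joins and relative recursiveness. It satisfies a sentence if the sentence is true with the set quantifiers restricted to this family.
For a sentence $\varphi$, possibly with set parameters, $\varphi^{+}$ says that every set belongs, together with the parameters,
to a countable coded $\omega$-model of $\RCA+\varphi$.
}\end{definition}

\begin{theorem}\label{th:known}
The following equivalences hold over $\RCA$.
\begin{enumerate}
\item\label{th:Girard} {\rm (Girard \cite{Girard87}, Hirst \cite{Hirst})}
$\ACA\leftrightarrow\WOP(\lambda X.2^X)\leftrightarrow\WOP(\lambda X.\omega^X)$.
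\item {\rm (Marcone and Montalb\'an \cite{MM}, cf.\,\cite{AR})}
$\ACA^{+}\leftrightarrow\WOP(\lambda X.\varepsilon_X)$.
\item {\rm (H. Friedman, cf.\,\cite{MM,RW})}
$\ATR\leftrightarrow\WOP(\lambda X.\varphi X0)$.
\item {\rm (Rathjen \cite{Rathjen})}
$\ATR^{+}\leftrightarrow\WOP(\lambda X.\Gamma_X)$.
\end{enumerate}
\end{theorem}

The \emph{derivative} $\g'$ of a normal function $\g$ enumerates its fixed points.
The functions in the second and fourth items are the derivatives of $\omega^X$ and $\varphi X0$.
Arai \cite{Arai} saw here two instances of one law,
\begin{equation}\label{eq:law}
\WOP(\g')\leftrightarrow\WOP(\g)^{+},
\end{equation}
and established it in the following form.

\begin{theorem}{\rm (Arai \cite{Arai})}
Let $\g(X)$ be an extendible term structure and $\g'(X)$ an exponential term structure, in the sense of {\rm \cite{Arai}}.
Suppose that $\RCA$ proves the closure and limit conditions for $\g'$ listed there, among them $\omega^{\g'(c)}=\g'(c)$.
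Then $\ACA$ proves {\rm (\ref{eq:law})}.
\end{theorem}

This theorem has two limitations. First, the values of $\g'$ must be $\varepsilon$-numbers.
The proof spends exponentials both on cut elimination and on Takeuti's embedding of a provably well-founded ordering.
Slowly growing functions are thereby excluded, e.g., the one of Freund \cite{Freund20} whose derivative is $\omega^{\omega^\alpha}$.
Second, $\g$ and $\g'$ must both be supplied by formulas, so one cannot quantify over them.

Freund and Rathjen \cite{FR} constructed $\g'$ in $\RCA$ for every normal predilator $\g$. They showed that $\Pi^1_1$-bar induction is
equivalent to the global statement that the derivative of every normal dilator is a dilator.
In their introduction they formulate (\ref{eq:law}) for an individual normal dilator, and caution that \cite{Arai} does not provide it in this form.
They report that technical obstacles made them abandon the route through (\ref{eq:law}).

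Some further results are closely related. Pakhomov and Walsh \cite{PW} characterized $T^{+}$ by iterated syntactic reflection,
for $\Pi^1_2$-axiomatized extensions $T$ of $\ACA$.
Arai \cite{Arai20} identified the proof-theoretic ordinal of $\ACA+\WOP(\g)$ as $\g'(0)$, for suitable term structures.
Recently Buriola, Cozzi, Dammrau and Freund \cite{BCDF} obtained the value $\g'(0)$ for $\RCA+\WOP(\g)$
and a class of dilators that includes slowly growing ones (their Corollary 4.9).
The last two results bound what can be proved by finite proofs, whereas (\ref{eq:law}) concerns $\omega$-logic.

We remove both limitations.
\begin{itemize}
\item $\ACA$ proves that (\ref{eq:law}) holds for \emph{all} normal predilators $\g$ (Theorem \ref{th:main}).
Both sides are equivalent to a fixed point principle that mentions no notation system for $\g'$.
There are versions for arbitrary predilators (Corollary \ref{cor:any}) and for common fixed points (Theorem \ref{th:common}).
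\item The base theory is optimal: the assertion that (\ref{eq:law}) holds for all $\g$ is equivalent to $\ACA$ over $\RCA$ (Theorem \ref{th:base}).
\item For an individual normal dilator $\g$, the equivalence (\ref{eq:law}) holds on a cone of $\omega$-models of $\RCA$
iff $\g$ has a scattered thread (Theorem \ref{th:cone}).
\end{itemize}

As in \cite{AR,Arai,Rathjen,RW}, the model is read off a path through a search tree, following Sch\"utte.
We use no sequent calculus, however. From a well-founded search tree we compute a descending sequence directly.
Takeuti's embedding is replaced by finite embeddings whose values may be lowered later, and the monotonicity of dilators makes such revisions harmless.
An ordinal analysis over $\RCA$, as in \cite{BCDF}, has to avoid exponentials as well, and we claim no priority for this device taken by itself.

\section{Normal predilators}\label{sect:pre}

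We follow \cite{Girard81,FR}. A \emph{predilator} $\g$ (a prae-dilator in \cite{FR}) is a functor on linear orderings and embeddings,
together with a finite set $\supp(t)\subset X$ for each $t\in\g(X)$. For each embedding $f:X\to Y$ it is required that
$\supp(\g(f)(t))=f[\supp(t)]$, and that the range of $\g(f)$ consists of all elements whose support lies in the range of $f$.

A predilator is coded by a set of natural numbers, from which $\g(X)$ is computed uniformly in $X$. This is available in $\RCA$.
An element of $\g(X)$ is then a term $\sigma(x_0,\ldots,x_{n-1})$, where $\sigma$ is a \emph{constructor} of arity $n$
and $x_0<\cdots<x_{n-1}$ is the support. The map $\g(f)$ substitutes $f(x_i)$ for $x_i$.
The comparison of two terms depends only on their constructors and on the relative position of their arguments.
For $X\subset Y$ we have $\g(X)=\{t\in\g(Y):\supp(t)\subset X\}$.
A \emph{dilator} is a predilator $\g$ with $\WOP(\g)$.

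\begin{definition}{\rm
A predilator $\g$ is \emph{normal} (Aczel, cf.\,\cite{FR}) if it comes with a natural family of maps $\mu=\mu_X:X\to\g(X)$ such that
\begin{equation}\label{eq:normal}
t<\mu(x)\ \Leftrightarrow\ \supp(t)\subset X\res x .
\end{equation}
A normal predilator is \emph{affine} if all its constructors have arity at most $1$.

$\Fix(\g)$ is the following statement. For every well-ordering $X$ there are a well-ordering $Y$, an embedding $e:X\to Y$,
and a sequence of embeddings $\g(Y\res e(x))\to Y\res e(x)$ indexed by $x\in X$.
}\end{definition}

Thus $\Fix(\g)$ says that $\g$ has arbitrarily many fixed points.
Naturality and (\ref{eq:normal}) give $\supp(\mu(x))=\{x\}$. Hence $\mu$ is an embedding and, with $\max\emptyset=-\infty$,
\begin{equation}\label{eq:max}
\max\supp(s)<\max\supp(t)\ \Rightarrow\ s<t .
\end{equation}

The derivative $\g'$ is the normal predilator $\partial\g$ of \cite[Section 4]{FR}.
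The elements of $Y=\g'(X)$ are terms. They are built from constants $e(x)$, $x\in X$, by forming $\xi(t)$, where $t$ is a $\g$-term whose
arguments are previously built terms, and $\xi(\mu(e(x)))$ is identified with $e(x)$.
The support of a term is the set of $x$ such that $e(x)$ occurs in it.
If $\g$ is a dilator, $\g'$ induces the derivative of the normal function induced by $\g$.
We need the following properties.

\begin{proposition}\label{prp:FR}{\rm (Freund and Rathjen \cite[Sections 2 and 4]{FR}; $\RCA$)}
Let $\g$ be a normal predilator, $X$ a linear ordering and $Y=\g'(X)$. Then
\begin{enumerate}
\item[{\rm (D1)}] $e:X\to Y$ is an embedding and $\xi:\g(Y)\to Y$ is an isomorphism;
\item[{\rm (D2)}] $\xi(\mu(e(x)))=e(x)$ for all $x\in X$;
\item[{\rm (D3)}] there is a height function $Y\to\N$ such that each $y\in Y$ is of the form $e(x)$, or of the form $\xi(t)$
with all elements of $\supp(t)$ of smaller height than $y$.
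\end{enumerate}
\end{proposition}

By (\ref{eq:normal}) and (D2),
\begin{equation}\label{eq:fixed}
\xi(t)<e(x)\ \Leftrightarrow\ \supp(t)\subset Y\res e(x).
\end{equation}

\begin{lemma}\label{lem:basic}{\rm ($\RCA$)}
Let $\g$ be a normal predilator.
\begin{enumerate}
\item\label{lem:fix} $\WOP(\g')$ implies $\Fix(\g)$, and $\Fix(\g)$ implies $\WOP(\g)$.
\item\label{lem:mono} {\rm (Girard \cite{Girard81})} Assume $\WOP(\g)$. If $h,h':F\to Y$ are embeddings of a finite ordering $F$ with $h\le h'$ pointwise,
then $\g(h)(t)\le\g(h')(t)$ for all $t\in\g(F)$.
\item\label{lem:affine} If $\g$ is affine, then $\WOP(\g)$ is equivalent to $\WO(\g(1))$.
\end{enumerate}
\end{lemma}
\bprf
\ref{lem:fix}. The first implication follows from (\ref{eq:fixed}). For the second, apply $\Fix(\g)$ to $X+1$ and let $y$ be the image of the top element.
Then $\g(X)$ embeds into $\g(Y\res y)$, and hence into $Y$.

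\ref{lem:mono}. Lower the values of $h'$ to those of $h$ one at a time, beginning with the least element of $F$. All intermediate maps are embeddings.
So we may assume that $h$ and $h'$ differ at a single point $z$. Replace $z$ in $F$ by a copy of $\omega$, and let $k_j$ embed $F$ into the resulting
well-ordering by sending $z$ to the $j$-th element of the copy. The values of $k_j,k_{j+1}$ are in the same relative position as those of $h,h'$.
If $\g(h)(t)>\g(h')(t)$, then $\langle\g(k_j)(t)\rangle_j$ descends, contrary to $\WOP(\g)$.

\ref{lem:affine}. Send $t\in\g(X)$ to the pair consisting of $\max\supp(t)$ and the element of $\g(1)$ with the same constructor.
By (\ref{eq:max}) this embeds $\g(X)$ into $(1+X)\times\g(1)$. A product of two well-orderings is a well-ordering.
\eprf

\begin{theorem}\label{th:main}
$\ACA$ proves that, for every normal predilator $\g$, the following are equivalent:
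\begin{enumerate}
\item $\WOP(\g')$.
\item $\Fix(\g)$.
\item $\WOP(\g)^{+}$.
\end{enumerate}
\end{theorem}

The implication from 1 to 2 is in Lemma \ref{lem:basic}. We begin with the easier of the remaining two, from 3 to 1, where the argument follows \cite{Arai}.

Let $X$ be a well-ordering, and suppose that $f$ is a descending sequence in $Y=\g'(X)$.
Take a countable coded $\omega$-model $M$ of $\RCA+\WOP(\g)$ containing $\g,Y,\xi,f$. By arithmetical comprehension form
\[
W=\{y\in Y:M\models\WO(Y\res y)\}.
\]
We claim that
\begin{equation}\label{eq:W}
\supp(t)\subset W\ \Rightarrow\ \xi(t)\in W .
\end{equation}
Let $I=\{y\in Y:y\le\max\supp(t)\}$. Then $M\models\WO(I)$, and so $M\models\WO(\g(I))$.
By (\ref{eq:max}) and (D1), the map $\xi^{-1}$, which is in $M$, embeds $Y\res\xi(t)$ into $\g(I)$. This gives (\ref{eq:W}).

Next we show $e(x)\in W$ by transfinite induction on $x\in X$. Assume $e(x')\in W$ for all $x'<x$.
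Induction on heights, using (D3), (\ref{eq:fixed}) and (\ref{eq:W}), shows that every $y<e(x)$ is in $W$.
So $M$ contains no descending sequence below $e(x)$, i.e., $e(x)\in W$.
One more induction on heights yields $W=Y$. But $f(0)\notin W$, a contradiction.

\section{Search trees}\label{sect:search}

It remains to derive $\WOP(\g)^{+}$ from $\Fix(\g)$. We work in $\ACA$ and fix a set $Z$, which we may assume to compute $\g$.

By Lemma \ref{lem:basic}, $\g$ is a dilator. If $\g$ is affine, we are done at once. The sets recursive in $Z$ form a countable coded $\omega$-model of $\RCA$.
It satisfies $\WO(\g(1))$, and hence $\WOP(\g)$. From now on let $\g$ be non-affine.

We search for functions $f_0,f_1,\ldots$ such that $f_k$ deals with one potential counterexample to $\WOP(\g)$ computed from $Z,f_0,\ldots,f_{k-1}$.

\begin{definition}{\rm
A \emph{descent} is a finite or infinite sequence of pairs $(X_s,t_s)$ with the following properties.
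$X_s$ is a linear ordering whose field is a finite initial segment of $\N$ with $|X_s|>s$, and $t_s\in\g(X_s)$.
For consecutive entries, $X_s$ is a subordering of $X_{s+1}$ and $t_{s+1}<t_s$ in $\g(X_{s+1})$.
}\end{definition}

Fix a recursive list $\langle\Phi_k\rangle_k$ of oracle machines such that $\Phi_k$ consults only the oracles $Z,f_0,\ldots,f_{k-1}$, and every machine that consults $Z$ and
finitely many of the $f_j$ occurs in the list.

A \emph{$k$-array of length $n$} consists of $k$ rows $p_0,\ldots,p_{k-1}\in\N^n$. The length is part of the data, so there is one $0$-array of each length.
For $m\le n$, $p|m$ is the array obtained by cutting each row to length $m$, and $p'\sqsubset p$ means that $p'=p|m$ for some $m<n$.
For $q\in\N^n$, $(p;q)$ is the $(k+1)$-array with the additional last row $q$.

For a $k$-array $p$ of length $n$, let $d(p)$ be the longest descent $\langle(X_s,t_s)\rangle_{s<r}$ such that, for each $s<r$:
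\begin{itemize}
\item on input $s$, the machine $\Phi_k$ returns $(X_s,t_s)$ within $n$ steps, consulting each $f_j$ only below $n$, with the answers taken from $p_j$;
\item $k+1+|X_s|\le n$.
\end{itemize}
If $p'\sqsubset p$, then $d(p')$ is an initial part of $d(p)$.

\begin{definition}{\rm
Let $p$ be a $k$-array of length $n$. A row $q\in\N^n$ is \emph{admissible} over $p$ if $n=0$ or one of the following holds.
\begin{enumerate}
\item[(A1)] $q(0)=r+1$, and $d(p)$ has at most $r$ entries.
\item[(A2)] $q(0)=0$, and whenever $k<i<n-1$ and $q(i),q(i+1)$ both lie in an ordering $X_s$ of $d(p)$, we have $q(i+1)<q(i)$ in $X_s$.
\end{enumerate}
An array is \emph{correct} if each row is admissible over the array of the preceding rows.
}\end{definition}

A row of type (A1) guesses that $\Phi_k$ will not produce an infinite descent. A row of type (A2) offers a descending sequence.
Correctness is preserved by shortening the rows and by deleting the last row.

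The \emph{search tree} $\calt$ has as nodes the correct $k$-arrays of length $k$, for all $k$.
The parent of a node is obtained by deleting its last row and last column.

\begin{lemma}\label{lem:path}
If $\calt$ has an infinite path, then $Z$ belongs to a countable coded $\omega$-model of $\RCA+\WOP(\g)$.
\end{lemma}
\bprf
The path determines functions $f_0,f_1,\ldots$ such that $(f_0|n,\ldots,f_{k-1}|n)$ is correct for all $k$ and $n$.
Let $M$ consist of the sets recursive in $Z\oplus f_0\oplus\cdots\oplus f_{k-1}$ for some $k$.
It has a code by arithmetical comprehension, and it is a model of $\RCA$.

Suppose that $M$ contains a linear ordering $X$ and a descending sequence $\langle t_s\rangle_s$ in $\g(X)$.
Adding a copy of $\omega$ on top and renaming the elements, we may assume that the field of $X$ is $\N$.
This does not affect whether $M$ contains a descending sequence in $X$.
Let $X_s$ be the restriction of $X$ to the least initial segment of $\N$ containing $s$ and the supports of $t_0,\ldots,t_s$.
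Then $\langle(X_s,t_s)\rangle_s$ is an infinite descent, computed by some $\Phi_k$.
Each of its entries occurs in $d(f_0|n,\ldots,f_{k-1}|n)$ for large $n$.
Hence $f_k(0)=0$, and by (A2) the sequence $f_k(k+1),f_k(k+2),\ldots$ descends in $X$. This sequence is in $M$.
\eprf

\section{Ordinal assignment}\label{sect:rank}

We show that $\calt$ cannot be well founded. The following lemma extracts the only ordinal arithmetic we need from $\g$ itself.

\begin{lemma}\label{lem:pair}{\rm ($\RCA$)}
Let $\g$ be a normal dilator with a constructor $\sigma$ of arity $N\ge2$. Let $y^1<\cdots<y^N$ be elements of a well-ordering $Y$,
and let $\xi:\g(Y\res y^N)\to Y\res y^N$ be an embedding. For $u<y^1$ and $y^{N-1}\le v<y^N$ put
\[
B(u,v)=\xi(\sigma(u,y^1,\ldots,y^{N-2},v)).
\]
Then $v\le B(u,v)<y^N$. Moreover $B(u,v)<B(u',v')$ if $v<v'$, or if $v=v'$ and $u<u'$.
\end{lemma}
\bprf
The map $\xi\circ\mu$ embeds the well-ordering $Y\res y^N$ into itself, so $v\le\xi(\mu(v))$.
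By (\ref{eq:normal}), $\xi(\mu(v))\le B(u,v)$. The case $v<v'$ follows from (\ref{eq:max}).
The case $v=v'$ follows from Lemma \ref{lem:basic}.\ref{lem:mono}, since terms with different supports are different.
\eprf

Assume that $\calt$ is well founded. Its Kleene--Brouwer ordering $\Lambda$ is then a well-ordering \cite[Lemma V.1.3]{Simpson}.
Fix a constructor of arity $N\ge2$ and apply $\Fix(\g)$ to $\Lambda\times(N+1)$.
We obtain a well-ordering $Y$ and fixed points $y_a^0<\cdots<y_a^N$ for each node $a$, such that
\begin{equation}\label{eq:child}
y_b^N<y_a^0\quad\mbox{whenever $b$ is a child of $a$.}
\end{equation}
Write $\infty_a=y_a^0$ and $I_a=Y\res\infty_a$. Let $\xi_a:\g(I_a)\to I_a$ be the given embedding.
Let $B_a$ be the map of Lemma \ref{lem:pair} for $y_a^1,\ldots,y_a^N$, and put
\[
\pi_a(\alpha,\beta)=B_a(\beta,B_a(\alpha,y_a^{N-1}))\qquad(\alpha,\beta\le\infty_a).
\]
Then $\pi_a$ is strictly increasing for the lexicographic ordering, and its values are below $y_a^N$.

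Let $p$ be a correct $k$-array of length $n\ge k$, and let $a=p|k$, which is a node of $\calt$. We define
\[
\rho(p)=\pi_a(\alpha(p),\beta(p))\in Y
\]
by recursion on the \emph{excess} $n-k$. Informally, $\alpha(p)$ bounds how long the descent $d(p)$ can go on,
and $\beta(p)$ bounds how long we may have to wait for its next entry.

\smallskip\noindent
{\bf Case 0}. $n=k$: Put $\alpha(p)=\beta(p)=\infty_a$.

\smallskip\noindent
{\bf Case 1}. $n>k$: Let $r$ be the number of entries of $d(p)$. The row $w_p=(r+1,0,\ldots,0)$ of length $n$ is admissible over $p$. Put
\[
\beta(p)=\rho(p;w_p).
\]
If $r=0$, put $\alpha(p)=\infty_a$. Otherwise let $(X,t)$ be the last entry of $d(p)$.
Consider a strictly descending sequence $u$ in $X$ of length $m\ge1$. We have $k+1+m\le n$.
The row $0^{k+1}\cat u$ is admissible over $p|(k+1+m)$, because the orderings in $d(p|(k+1+m))$ are suborderings of $X$. Put
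\begin{align*}
o_p(u)&=\rho\bigl(p|(k+1+m)\,;\,0^{k+1}\cat u\bigr),\\
h_p(x)&=\min\{o_p(u):u\mbox{ ends with }x\}\qquad(x\in X),\\
\alpha(p)&=\xi_a(\g(h_p)(t)).
\end{align*}
The minimum is over a nonempty finite set. The last line makes sense once $h_p$ is known to embed $X$ into $I_a$.

\begin{lemma}\label{lem:rank}
Let $p$ be a correct $k$-array of length at least $k$, and $a=p|k$.
\begin{enumerate}
\item $\rho(p)$ is defined, and $\rho(p)<y_a^N$.
\item If $p'\sqsubset p$ has length at least $k$, then $\rho(p)<\rho(p')$.
\end{enumerate}
\end{lemma}
\bprf
We use induction on the excess of $p$, for all $k$ simultaneously. Excess $0$ is clear, so assume that we are in Case 1.

1. Each array on which $\rho$ is called in the definition is a correct $(k+1)$-array of length at least $k+1$ and of smaller excess.
Its restriction to length $k+1$ is a child of $a$. By the induction hypothesis (IH) and (\ref{eq:child}), $\beta(p)$ and all $o_p(u)$ are defined and lie in $I_a$.

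Let $x<x'$ in $X$, and choose $u$ ending with $x'$ such that $h_p(x')=o_p(u)$. Then $u\cat x$ is descending, and the array for $u$ is a proper restriction
of the array for $u\cat x$. By IH,
\[
h_p(x)\le o_p(u\cat x)<o_p(u)=h_p(x').
\]
So $h_p$ embeds $X$ into $I_a$. Thus $\rho(p)$ is defined, and $\alpha(p)<\infty_a$ if $d(p)$ is nonempty.

2. We show that $(\alpha(p),\beta(p))$ is lexicographically smaller than $(\alpha(p'),\beta(p'))$.
If $p'$ has length $k$, this holds because $\beta(p)<\infty_a$. Let $p'$ be longer.
Note that $o_p(u)=o_{p'}(u)$ whenever the latter is defined, since both are the value of $\rho$ on the same array.

Suppose first that $d(p')=d(p)$. Then $\alpha(p')=\alpha(p)$. Also $(p';w_{p'})\sqsubset(p;w_p)$, so $\beta(p)<\beta(p')$ by IH.

Suppose next that $d(p')$ is shorter than $d(p)$. If it is empty, then $\alpha(p)<\infty_a=\alpha(p')$.
Otherwise let $(X',t')$ be its last entry. Then $X'\subset X$ and $t<t'$.
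On $X'$ we have $h_p\le h_{p'}$, since $h_p$ is a minimum over more sequences. Lemma \ref{lem:basic}.\ref{lem:mono} gives
\[
\g(h_p)(t)<\g(h_p)(t')\le\g(h_{p'})(t'),
\]
and therefore $\alpha(p)<\alpha(p')$.
\eprf

The defining equations determine a function partial recursive in $Z$, $Y$ and the given embeddings.
So Lemma \ref{lem:rank} is an arithmetical statement in these parameters, its proof is available in $\ACA$, and $\rho$ exists as a set.

Now let $p^n$ be the $0$-array of length $n$. It is correct, and Lemma \ref{lem:rank} yields $\rho(p^0)>\rho(p^1)>\cdots$ in the well-ordering $Y$.
This is a contradiction. Hence $\calt$ has an infinite path, and Lemma \ref{lem:path} completes the proof of Theorem \ref{th:main}.

\medskip

Normality is no real restriction. For any predilator $D$, let $\Int D(X)$ consist of the pairs $(x,t)$ with $x\in X$ and $t\in 1+D(X\res x)$, ordered lexicographically.
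The support of $(x,t)$ is $\{x\}\cup\supp(t)$, where the new least element $\bot$ has empty support.
With $\mu(x)=(x,\bot)$ this is a normal predilator.

\begin{cor}\label{cor:any}
$\ACA$ proves that, for every predilator $D$, $\WOP(D)^{+}$ is equivalent to $\WOP((\Int D)')$.
\end{cor}
\bprf
$D(X)$ embeds into $\Int D(X+1)$, and $\Int D(X)$ embeds into $X\times(1+D(X))$.
So $\WOP(D)$ and $\WOP(\Int D)$ are equivalent in every $\omega$-model of $\RCA$ containing $D$. Apply Theorem \ref{th:main}.
\eprf

\begin{remark}{\rm
By Girard's completeness theorem (cf.\,\cite{FR,Freund24}), each $\Pi^1_2$-formula $\varphi$ is equivalent over $\ACA$ to $\WOP(D)$ for a predilator $D$
constructed from its parameters. Corollary \ref{cor:any}, applied to $\lambda X.D(X)+2^X$, expresses $(\ACA+\varphi)^{+}$ as the well-ordering principle of a derivative.
Quantifying over $\g$ in Theorem \ref{th:main}, we find that $\Pi^1_2$-reflection for $\omega$-models holds iff the derivative of each normal dilator is a dilator.
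This is the theorem of \cite{FR}, obtained along the route first planned there.
}\end{remark}

\section{Common fixed points}

Let $\langle\g_i\rangle_{i\in J}$ be a family of normal predilators, where $\emptyset\ne J\subset\N$.

\begin{definition}{\rm
A predilator $\h$ is a \emph{common derivative} of the family if the following holds for each linear ordering $X$ and $Y=\h(X)$.
There are an embedding $e:X\to Y$ and a sequence of isomorphisms $\xi_i:\g_i(Y)\to Y$, each satisfying (D2).
Moreover (D3) holds, with `$\xi(t)$' replaced by `$\xi_i(t)$ for some $i\in J$'.
}\end{definition}

\begin{theorem}\label{th:common}
$\ACA$ proves that, whenever $\h$ is a common derivative of a family $\langle\g_i\rangle_{i\in J}$ of normal predilators,
$\WOP(\h)$ is equivalent to $(\forall i\in J\,\WOP(\g_i))^{+}$.
\end{theorem}
\bprf
From right to left, use the argument at the end of Section \ref{sect:pre} with a model containing the family and the sequence $\langle\xi_i\rangle_i$.
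Both (\ref{eq:fixed}) and (\ref{eq:W}) hold for each $\xi_i$.

Conversely assume $\WOP(\h)$, and let $Z$ compute the family. By (\ref{eq:fixed}) we have $\Fix(\g_i)$ for all $i$, with the same $Y$ and $e$
and with embeddings given uniformly in $i$. In particular each $\g_i$ is a dilator.
If all $\g_i$ are affine, the sets recursive in $Z$ form the required model.
Otherwise use one non-affine member to define the maps $\pi_a$.
Replace the list $\langle\Phi_k\rangle_k$ by a list of pairs $(\Phi_k,i_k)$ in which every machine occurs together with every index in $J$.
For a $k$-array $p$, let $d(p)$ be a descent for $\g_{i_k}$, and use $\g_{i_k}$ and $\xi_{i_k}$ in the definition of $\alpha(p)$.
Lemmas \ref{lem:path} and \ref{lem:rank} then hold with the same proofs.
\eprf

In particular, suppose that the Veblen hierarchy $\varphi[\g]_\beta$ $(\beta\le\alpha)$ over $\g$ is presented by normal predilators, where $\alpha>0$,
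and that $\varphi[\g]_\alpha$ is a common derivative of the earlier branches. Then over $\ACA$
\[
\WOP(\varphi[\g]_\alpha)\leftrightarrow(\forall\beta<\alpha\,\WOP(\varphi[\g]_\beta))^{+}.
\]
This is the second equivalence of \cite{Arai}, without the assumption on exponentiation. As there, the presentation of the hierarchy is taken as given.

\section{The base theory}

It is natural to ask whether Theorem \ref{th:main} holds over $\RCA$. It does not, and we can say precisely what survives.

\begin{theorem}\label{th:base}
\begin{enumerate}
\item\label{th:nonaffine} $\RCA$ proves that, for every non-affine normal predilator $\g$, the statements $\WOP(\g')$, $\Fix(\g)$ and $\ACA\land\WOP(\g)^{+}$ are equivalent.
\item\label{th:reversal} Over $\RCA$, $\ACA$ is equivalent to the statement that {\rm (\ref{eq:law})} holds for all normal predilators $\g$.
\item\label{th:strong} If $\RCA$ proves that $\g$ is a normal predilator and that $\WOP(\g)$ implies $\ACA$, then $\RCA$ proves {\rm (\ref{eq:law})}.
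\end{enumerate}
\end{theorem}
\bprf
\ref{th:nonaffine}. By Lemma \ref{lem:basic} and Theorem \ref{th:main}, it suffices to derive $\ACA$ from $\Fix(\g)$.
For one particular derivative, such a reversal is due to Freund \cite{Freund20}.
Let $X$ be a well-ordering and let $N\ge 2$ be the arity of some constructor.
Applying $\Fix(\g)$ to $1+X\times N$, we get a well-ordering $Y$ with a point $y_*$ and, above it, blocks $y_x^1<\cdots<y_x^N$ arranged like the elements $x\in X$.
Let $B_x$ be the corresponding maps from Lemma \ref{lem:pair}.
The ordering $2^X$ consists of the finite strictly descending sequences in $X$, compared lexicographically. Define
\[
E(\langle\rangle)=y_*,\qquad E(x\cat u)=B_x(E(u),y_x^{N-1}).
\]
By induction on the length of $u$ we have $E(u)<y_x^1$ and $y_x^{N-1}\le E(x\cat u)<y_x^N$.
Together with the monotonicity of $B_x$, this shows that $E$ embeds $2^X$ into $Y$. Now use Theorem \ref{th:known}.\ref{th:Girard}.

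\ref{th:reversal}. One direction is Theorem \ref{th:main}. Assume (\ref{eq:law}) for all $\g$.
For the identity predilator $\Id$, the only terms in $\Id'(X)$ are the constants $e(x)$, so $\WOP(\Id')$ holds.
Hence every set lies in a countable coded $\omega$-model of $\RCA$. Such a model satisfies $\WOP(\g)$ for $\g=\Int\Id$,
because $\g(X)$ embeds into $X\times(1+X)$. By (\ref{eq:law}) we get $\WOP(\g')$. As $\g$ is non-affine, $\ACA$ follows by part \ref{th:nonaffine}.

\ref{th:strong}. Each side of (\ref{eq:law}) implies $\ACA$, so that Theorem \ref{th:main} applies.
For the left side use Lemma \ref{lem:basic}.\ref{lem:fix}. The right side puts each set into a coded $\omega$-model of $\ACA$, which contains its Turing jump.
\eprf

We finish by showing that, on the level of $\omega$-models, the hypothesis of part \ref{th:strong} is also necessary, and by characterizing it combinatorially.
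From here on we argue in ordinary mathematics. As in \cite{Freund24}, a statement holds \emph{on a cone} if there is a set $Z$ such that it is true in
every $\omega$-model of $\RCA$ containing $Z$ and the parameters.

We use Girard's analysis of the comparison of terms \cite{Girard81}, in the form given in \cite[Section 2]{Freund24}.

\begin{proposition}{\rm (Girard)}
Let $\g$ be a dilator. The argument places of each constructor can be listed in an order of priority, computably in $\g$, so that the following holds
when terms $\sigma(x_0,x_1,\ldots)$ are written with their arguments in this order.
There is a symmetric function $p(\sigma,\tau)\in\N$, bounded by both arities, with $p(\sigma,\sigma)$ equal to the arity of $\sigma$, such that:
\begin{enumerate}
\item[{\rm (G1)}] The first $p(\sigma,\tau)$ arguments of $\sigma$ are ordered among themselves in the same way as those of $\tau$.
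\item[{\rm (G2)}] If $\vec x,\vec y$ first differ at a place $j<p(\sigma,\tau)$, then $\sigma(\vec x)<\tau(\vec y)$ iff $x_j<y_j$.
\item[{\rm (G3)}] If $\vec x,\vec y$ agree at all places below $p(\sigma,\tau)$, then the comparison of $\sigma(\vec x)$ with $\tau(\vec y)$ depends only on $\sigma$ and $\tau$.
\item[{\rm (G4)}] $p(\sigma,\upsilon)\ge\min\{p(\sigma,\tau),p(\tau,\upsilon)\}$.
\end{enumerate}
\end{proposition}

\begin{definition}{\rm
A linear ordering $L$ on $\N$ is a \emph{thread} of $\g$ if there are constructors $\sigma_n$ with $p(\sigma_m,\sigma_n)\ge\min\{m,n\}$ for all $m,n$,
such that the first $n$ arguments of $\sigma_n$ are ordered as $L$ orders $0,\ldots,n-1$.
A linear ordering is \emph{scattered} if $\mathbb{Q}$ does not embed into it.
}\end{definition}

For example, $2^X$ has the scattered thread $\omega^*$.
Freund \cite{Freund24} attaches to each ill-founded $L$ a dilator $D_L$ whose only thread is $L$, so non-scattered threads occur as well.
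His dichotomy theorem says that $\WOP(\g)$ either holds on a cone or implies a weak form of transfinite induction on a cone.
Lemma \ref{lem:thread} below is in the spirit of that analysis. The dividing line for $\ACA$ turns out to be scatteredness.

\begin{theorem}\label{th:cone}
For a normal dilator $\g$ the following are equivalent:
\begin{enumerate}
\item $\g$ has a scattered thread.
\item $\WOP(\g)\to\ACA$ holds on a cone.
\item $\WOP(\g')\leftrightarrow\WOP(\g)^{+}$ holds on a cone.
\end{enumerate}
\end{theorem}

The first lemma adapts the familiar construction of an ordering of type $\omega+\omega^*$ whose descending sequences compute the Turing jump, cf.\,\cite[Lemma 4.2]{MS}.

\begin{lemma}\label{lem:scattered}
If a dilator $\g$ has a scattered thread $L$, then $\WOP(\g)\to\ACA$ holds on a cone.
\end{lemma}
\bprf
A countable scattered linear ordering has only countably many final segments, cf.\,\cite{FM}.
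Choose $Z$ computing $\g$, $L$, the sequence $\langle\sigma_n\rangle_n$ and each final segment of $L$.
Let $M$ be an $\omega$-model of $\RCA+\WOP(\g)$ and $A\in M$ with $Z\le_T A$. We show that the jump $\TJ(A)$ is in $M$.
Let $n_0,n_1,\ldots$ enumerate $\TJ(A)$ recursively in $A$ without repetitions, and put $\ell_s=1+\max\{n_0,\ldots,n_s\}$.

We build, recursively in $A$, finite orderings $X_0\subset X_1\subset\cdots$ with \emph{markers} $x_i^s\in X_s$ $(i<\ell_s)$ that are ordered as $L$ orders their indices.
$X_0$ consists of its markers. At stage $s+1$ we do the following.
\begin{itemize}
\item Keep the markers with index below $n_s$.
\item Insert a new element $x_{n_s}^{s+1}$ immediately below $x_{n_s}^{s}$.
\item For $i=n_s+1,\ldots,\ell_{s+1}-1$ in turn, insert a new element $x_i^{s+1}$ immediately below the least $x_j^{s+1}$ with $j<i$ and $i<_Lj$,
or at the top if there is no such $j$.
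\end{itemize}
Let $X=\bigcup_sX_s$. Each marker reaches a final value $x_i$.

Let $t_s\in\g((1+X)\times\omega)$ be a term with constructor $\sigma_{\ell_s}$ whose first $\ell_s$ arguments are the $(x_i^s,0)$.
There is room for the remaining arguments in the copies of $\omega$, and $t_s$ can be found recursively in $A$.
The arguments of $t_s$ and $t_{s+1}$ first differ at the place $n_s<\ell_s\le p(\sigma_{\ell_s},\sigma_{\ell_{s+1}})$, so $t_{s+1}<t_s$ by (G2).
Hence $M$ contains a descending sequence in $(1+X)\times\omega$, and therefore a descending sequence $\langle z_k\rangle_k$ in $X$.

Put $j(s)=\min\{n_r:r\ge s\}$. For $z\in X_s$ let $y(z)$ be the largest of $x_0,\ldots,x_{j(s)}$ that is $\le z$, or $-\infty$ if there is none.
The element $x_{j(s)}$ is inserted after stage $s$. Call the elements inserted after it \emph{late}.
Each late element is inserted at the top, or immediately below one of $x_0,\ldots,x_{j(s)}$, or immediately below another late element.
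By induction, no late element falls into the interval $(y(z),z]$. So this interval is finite.
All $x_i$ with $i>j(s)$ are late, so $y(z)$ is the largest of all final markers $\le z$. In particular it does not depend on $s$.

It follows that the non-increasing sequence $\langle y(z_k)\rangle_k$ is not eventually constant.
Thus each $y(z_k)$ is some $x_i$ with $i$ in
\[
U=\{i:z_m<x_i\mbox{ for some }m\}.
\]
The set $U$ is a final segment of $L$, and so $U\in M$.

Given $n$, search for $k$ and $s$ such that $z_k\in X_s$, $n<\ell_s$, and $z_k<x_i^s$ for all $i\in U$ with $i\le n$. Such $k,s$ exist by the definition of $U$.
We claim that $j(s)>n$. Otherwise $y(z_k)=x_i$ for some $i\in U$ with $i\le j(s)\le n$.
Now $x_i$ either equals $x_i^s$, or was inserted immediately below $x_i^s$ when $z_k$ was already present. In both cases $z_k<x_i$, which is absurd.
Hence $n\in\TJ(A)$ iff $n\in\{n_0,\ldots,n_{s-1}\}$, and $\TJ(A)\in M$.
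\eprf

\begin{lemma}\label{lem:thread}
Let $\g$ be a dilator and let $t=\langle t_s\rangle_s$ descend in $\g(X)$.
Then $X$ has a descending sequence recursive in $\g\oplus X\oplus t$, or some thread of $\g$ embeds into $X$.
\end{lemma}
\bprf
Assume that the first alternative fails, and let $\tau_s$ be the constructor of $t_s$.
By induction on $n$ we find $s_0\le s_1\le\cdots$ such that, for all $s,s'\ge s_n$, we have $p(\tau_s,\tau_{s'})\ge n$ and the first $n$ arguments of $t_s$ and $t_{s'}$ agree.
The limits of the arguments then form a copy of a thread, witnessed by $\sigma_n=\tau_{s_n}$.

Let $s_0=0$. Given $s_n$, consider only indices $\ge s_n$. Write $s\sim s'$ if $s=s'$ or $p(\tau_s,\tau_{s'})>n$. This is an equivalence relation by (G4).
Call a term in $\g(\omega\cdot(n+1))$ \emph{standard} if its first $n$ arguments are $\omega\cdot1,\ldots,\omega\cdot n$ in some order.
Each $\tau_s$ has standard terms, and by (G1) they all agree in the first $n$ places.
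If $s<s'$ are inequivalent, then by (G3) each standard $\tau_s$-term exceeds each standard $\tau_{s'}$-term.
Since $\g(\omega\cdot(n+1))$ is well founded, there are only finitely many classes.

The classes are intervals. For if $s<s'<s''$ with $s\sim s''$ and $s\not\sim s'$, each standard $\tau_s$-term would exceed each standard $\tau_{s''}$-term.
But by (G1) we can give the latter a larger argument at place $n$, which contradicts (G2).

So almost all $s$ lie in one class. From then on the argument of $t_s$ at place $n$ is non-increasing, by (G2).
It is eventually constant, since the first alternative fails. This gives $s_{n+1}$.
\eprf

\begin{lemma}\label{lem:avoid}
Let $\g$ be a dilator with no scattered thread, $\g\le_TZ$ and $C\not\le_TZ$.
Then there is a countable coded $\omega$-model $Q$ of $\RCA+\WOP(\g)$ containing $Z$ such that $C\not\le_TQ$.
\end{lemma}
\bprf
Let $\Psi_e$ be the $e$-th Turing functional. Suppose that $Z$ computes $X$ and a descending sequence in $\g(X)$.
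We first find a descending sequence $f$ in $X$ with $C\not\le_TZ\oplus f$. By Lemma \ref{lem:thread} we may assume that $X$ contains a copy of $\mathbb{Q}$.

At each step we have a finite descending sequence $u$ and points $a<b$ of the copy, with all entries of $u$ at least $b$.
All future entries will lie in the interval $(a,b)$. At step $e$ choose $c\in(a,b)$ in the copy.
If some descending extension $u'$ of $u$ by elements of $(c,b)$ gives $\Psi_e^{Z\oplus u'}(m)\!\downarrow\,\ne C(m)$ for some $m$, pass to $u'$ and $(a,c)$.
Otherwise pass to $u$ and $(c,b)$. In this case $\Psi_e^{Z\oplus f}=C$ would allow us to compute $C$ from $Z$ by searching through such extensions.
Then append a point $c'$ of the copy from the current interval, and make $c'$ the new right endpoint. The resulting $f$ is as required.

Iterating with the usual bookkeeping, we obtain an $\omega$-model $\{A_0,A_1,\ldots\}$ of $\RCA+\WOP(\g)$ that contains $Z$ but not $C$.
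To code it we use the method of Kleene, Post and Spector, and build a set $R$ such that each $(R)_e$ is a finite variant of $A_e$.
Before step $e$, the columns below $e$ and finitely many other bits are fixed.
If fixing finitely many more bits can make $\Psi_e^R$ converge to a value that disagrees with $C$, we do so.
If not, $\Psi_e^R=C$ would imply $C\le_TA_0\oplus\cdots\oplus A_{e-1}$, which is false.
Then we complete column $e$ according to $A_e$. Thus $C\not\le_TR$. Let $Q\le_TR$ list all finite variants of the columns of $R$.
\eprf

\noindent{\bf Proof} of Theorem \ref{th:cone}.
Lemma \ref{lem:scattered} leads from 1 to 2. The proof of Theorem \ref{th:base}.\ref{th:strong}, applied to models containing the base of the cone, leads from 2 to 3.

Suppose that 1 fails, and let $Z\ge_T\g$ be arbitrary. We find an $\omega$-model containing $Z$ in which (\ref{eq:law}) is false.

Let $\g$ be non-affine. Starting from $Q_0=Z$, Lemma \ref{lem:avoid} gives coded models $Q_{n+1}$ of $\RCA+\WOP(\g)$ that contain $Q_n$ and do not compute $\TJ(Z)$.
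The sets recursive in some $Q_n$ form an $\omega$-model of $\WOP(\g)^{+}$ in which $\ACA$ fails.
By Theorem \ref{th:base}.\ref{th:nonaffine}, $\WOP(\g')$ fails there.

Let $\g$ be affine. Each term of $\g'$ contains at most one constant, so $\g'$ is an affine dilator.
By Lemma \ref{lem:basic}.\ref{lem:affine}, $\WOP(\g')$ holds in the model of the sets recursive in $Z$.
But $\WOP(\g)^{+}$ fails there, since no set recursive in $Z$ lists all sets recursive in $Z$.
\eprf

\end{document}
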